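\documentclass[reqno,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Mod}[1]{\,(\mathrm{mod}\ #1)}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\langle\beta\rangle}

\begin{document}

\title[The variance of divisor sums: a short proof]{A short proof of the Rodgers--Soundararajan theorem on the variance of divisor sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodgers and Soundararajan found an asymptotic formula for the smoothed variance of $d_k(n)$ in arithmetic progressions, averaged over moduli of size $Q$, for $n$ of size up to $Q^{(k+2)/k-\delta}$. We give a short proof, based on an exact identity involving Ramanujan sums and on positivity. With the Weyl bound in place of the convexity bound, the same proof reaches $Q^{(k+4)/(k+1)-\delta}$.
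\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an integer $k\geq 2$, and let $d_k(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^k$. Guided by a theorem over function fields, Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR} predicted the variance of the sums of $d_k(n)$, $n\leq X$, over the reduced classes modulo $q$. In the form given in \cite[Conjecture 1]{RoSo}, the prediction for $X=q^{c+o(1)}$ and $0<c<k$ is $a_k(q)\gamma_k(c)X(\log q)^{k^2-1}$, where
$$
a_k(q):=\lim_{s\to1^+}(s-1)^{k^2}\sum_{(n,q)=1}\frac{d_k(n)^2}{n^s}
$$
and
\begin{equation}
\label{gamma}
\gamma_k(c):=\int_{[0,1]^k}\delta_c(x_1+\cdots+x_k)\,\Omega(x)\,d^kx,
\qquad
\Omega(x):=\frac{\prod_{i<j}(x_i-x_j)^2}{k!\,\big(1!\,2!\cdots(k-1)!\big)^2}.
\end{equation}
Here $\delta_c$ is the Dirac mass at $c$. The function $\gamma_k$ is continuous and positive on $(0,k)$.

Rodgers and Soundararajan \cite{RoSo} established a smoothed form of this prediction on average over $q$. Take smooth non-negative functions $\Phi$ and $\Psi$ with compact support in $(0,\infty)$ and with $\int_0^\infty\Phi=\int_0^\infty\Psi^2=1$. Write $f(n):=d_k(n)\Psi(n/X)$, and put
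\begin{gather*}
V_k(q;X):=\sum_{\substack{1\leq a\leq q\\(a,q)=1}}\Big|\sum_{n\equiv a\Mod q}f(n)-\frac1{\phi(q)}\sum_{(n,q)=1}f(n)\Big|^2,\\
\Delta_k(Q;X):=\sum_qV_k(q;X)\Phi\Big(\frac qQ\Big),
\qquad
\widetilde a_k:=\lim_{Y\to\infty}\frac1Y\sum_{q\leq Y}a_k(q).
\end{gather*}
The aim of this paper is to give a short proof of their main theorem.

\begin{theorem}[Rodgers--Soundararajan]
\label{thm:main}
Fix $\delta>0$ and put $c:=\log X/\log Q$. As $Q\to\infty$, uniformly for $\delta\leq c\leq\frac{k+2}{k}-\delta$,
\begin{equation}
\label{main}
\Delta_k(Q;X)\sim\sum_qa_k(q)X\gamma_k(c)(\log q)^{k^2-1}\Phi\Big(\frac qQ\Big)\sim\widetilde a_k\gamma_k(c)QX(\log Q)^{k^2-1}.
\end{equation}
\end{theorem}

It costs nothing to prove a little more. Call $\theta\geq0$ \emph{admissible} if
\begin{equation}
\label{theta}
L(\tfrac12+it,\chi)\ll_\epsilon\big(q(1+|t|)\big)^{\theta+\epsilon}
\end{equation}
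for all real $t$ and all primitive characters $\chi$ of any conductor $q\geq1$.

\begin{theorem}
\label{thm:theta}
Let $\theta$ be admissible, and put $\kappa:=1+(2k-4)\theta$. Then \eqref{main} holds uniformly for $\delta\leq c\leq1+1/\kappa-\delta$.
\end{theorem}

The convexity bound \cite[Ch.~5]{IwKo} says that $\theta=1/4$ is admissible. In that case $\kappa=k/2$, and Theorem \ref{thm:theta} is Theorem \ref{thm:main}. The generalized Lindel\"of hypothesis gives $\kappa=1$, which recovers the conditional range $c\leq2-\delta$ of \cite[Theorem 2]{RoSo}. Petrow and Young \cite{PeYo} have shown that $\theta=1/6$ is admissible, so \eqref{main} in fact holds unconditionally for $c\leq\frac{k+4}{k+1}-\delta$. This is a longer range for every $k\geq3$.

The idea of the proof is as follows. The variance modulo $q$ is a quadratic form in $f$. Its kernel is the indicator function of $q\mid m-n$, minus the average of that function under multiplication of $m$ by units. As in \cite{RoSo}, we pass from $q$ to the complementary divisor $r$. We then subtract the same kind of average modulo $r$, and expand both averages in Ramanujan sums \emph{before} summing over $m$ and $n$. Their large parts cancel on sight. Apart from a small error, what is left is the diagonal minus a sum of squares of length about $X/Q$. Since squares are non-negative, this sum can be read off from its Dirichlet series at real points near the pole. Finally, the answer is identified with $\gamma_k(c)$ directly from \eqref{gamma}, because for $c<2$ at most one of the constraints $x_i\leq1$ can fail.

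Several parts of the original argument are thereby removed. We need no multivariable Mellin transforms or hypergeometric estimates, no separate evaluation and matching of two terms of size about $X^2$, no zero-free region, no distinction between $X<Q$ and $X>Q$, and no theorems on averages over the unitary group. Beyond \eqref{theta} and routine Fourier analysis, we quote two textbook results: the fourth moment bound for Dirichlet $L$-functions, and the continuity theorem for Laplace transforms. The latter gives no rate of convergence in \eqref{main}. None is asserted in Theorem \ref{thm:main}, although the method of \cite{RoSo} does provide one.

Many of the ingredients have a history. Switching divisors in such variances is due to Hooley \cite{Ho}. Its smooth form \eqref{switch} underlies the delta symbol of Duke, Friedlander and Iwaniec \cite{DFI} and the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}. Harper \cite[\S2]{Ha} compares the two averages before evaluating either, in an elementary treatment of general sequences. Main terms of the shape ``diagonal minus a sum of squares'' occur in work of Vaughan \cite{Va}. For $d_k$ they occur in work of de la Bret\`eche and Fiorilli \cite{BrFi}, who measure the variance about a major arc approximation. Parry \cite{Pa} treats a variance of $d_k$ over all residue classes with sharp cut-offs by the circle method, without making the polynomial in the main term explicit. Sun and Zhang \cite{SuZh} have recently carried the method of \cite{RoSo} over to automorphic coefficients. The quotient of zeta-functions in Proposition \ref{prop:euler} and the integral \eqref{J} are, up to changes of variable, already present in \cite{RoSo}. The Fourier transform of $\gamma_k$ was studied by Basor, Ge and Rubinstein \cite{BGR}. Removing a constraint on the trace by a Laplace transform is a standard device for the Laguerre ensemble; see for instance \cite[\S3.1]{FoKu}.

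Section \ref{sec:decomp} splits the variance into three pieces, and Section \ref{sec:twisted} proves the one mean value estimate that we need. The pieces are evaluated in Sections \ref{sec:diagonal}--\ref{sec:error} and assembled in Section \ref{sec:final}. Section \ref{sec:comparison} identifies the result with $\gamma_k(c)$.

\section{Splitting the variance}
\label{sec:decomp}

\subsection{Conventions}

Since $\gamma_k$ is continuous and positive on $(0,2)$, compactness reduces Theorem \ref{thm:theta} to the case of a sequence of pairs $(Q,X)$ along which $Q\to\infty$ and $\log X/\log Q$ converges. From now on $c\in(0,1+1/\kappa)$ denotes the limit, and $Q$ is large. Put
$$
R:=X/Q,\qquad\LL:=\log Q.
$$
The letter $\epsilon$ denotes an arbitrarily small positive number, not always the same. Implied constants may depend on $k,\theta,\Phi,\Psi$ and $\epsilon$. As $c<1+1/\kappa\leq2$, for small $\epsilon$ we have
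\begin{equation}
\label{negligible}
Q^\epsilon\big(X^{3/2}+X(1+R)^\kappa\big)=o(QX).
\end{equation}

We write $e(y):=e^{2\pi iy}$, and denote Fourier and Mellin transforms by
$$
\widehat F(\xi):=\int_{\mathbb R}F(y)e(-\xi y)\,dy,\qquad\widetilde F(s):=\int_0^\infty F(x)x^{s-1}\,dx.
$$
We extend $\Psi$ to $\mathbb R$ by zero, but extend $\Phi$ to a smooth \emph{even} function. Unless otherwise indicated, sums run over positive integers. Ramanujan's sum is
\begin{equation}
\label{ramanujan}
c_\ell(n):=\sum_{\substack{a\Mod\ell\\(a,\ell)=1}}e\Big(\frac{an}\ell\Big)=\sum_{h\mid(\ell,n)}h\,\mu(\ell/h).
\end{equation}

\subsection{The kernel and a weight function}

Define
$$
N_q(m,n):=\one_{q\mid m-n}-\frac1{\phi(q)}\sum_{\substack{b\Mod q\\(b,q)=1}}\one_{q\mid bm-n}.
$$
The units modulo $q$ act transitively on the $\phi(q/h)$ classes $m$ with $(m,q)=h$. So the average over $b$ equals $1/\phi(q/h)$ if $(m,q)=(n,q)=h$, and vanishes if $(m,q)\neq(n,q)$. It follows that $N_{gq}(gm,gn)=N_q(m,n)$, that
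\begin{equation}
\label{VN}
V_k(q;X)=\sum_{(m,n,q)=1}f(m)f(n)N_q(m,n),
\end{equation}
and, by orthogonality of characters, that
\begin{equation}
\label{Nmult}
N_q(m,n)=\sum_{\substack{h\ell=q\\h\mid(m,n)}}\frac1{\phi(\ell)}\sum_{\substack{\chi\Mod\ell\\\chi\neq\chi_0}}\chi(m/h)\overline{\chi(n/h)}.
\end{equation}
Alternatively, write $\one_{q\mid bm-n}=q^{-1}\sum e(a(bm-n)/\ell)$, the sum being over the reduced fractions $a/\ell$ modulo $1$ with $\ell\mid q$. The average of $e(abm/\ell)$ over $b$ is $c_\ell(m)/\phi(\ell)$, and so
\begin{equation}
\label{Nadd}
N_q(m,n)=\one_{q\mid m-n}-\frac1q\sum_{\ell\mid q}\frac{c_\ell(m)c_\ell(n)}{\phi(\ell)}.
\end{equation}

The cancellation mentioned in the introduction comes from the fact that the same constant $I$ occurs twice in the next statement.

\begin{proposition}
\label{prop:W}
Let $I:=\int_0^\infty\Phi(t)\,dt/t$. Then $\sum_j\Phi(jy)/j=I+O(y)$ for $y>0$, and
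$$
W(y):=\sum_j\frac1j\Phi\Big(\frac yj\Big)-I
$$
is an even Schwartz function with $\widehat W(0)=-1$.
\end{proposition}

\begin{proof}
The first sum is a Riemann sum of mesh $y$ for $\Phi(t)/t$, a function of bounded variation on $(0,\infty)$.

Clearly $W$ is smooth and even. Let $F(x):=\Phi(1/x)/x$ for $x>0$ and $F(x):=0$ otherwise. Then $F$ is smooth and compactly supported, and $\widehat F(0)=I$. For $y>0$, Poisson summation gives
$$
W(y)=\frac1y\sum_jF\Big(\frac jy\Big)-I=\sum_{n\in\mathbb Z\setminus\{0\}}\widehat F(ny),
$$
so $W$ and all its derivatives decay rapidly. Lastly,
$$
\int_0^YW(y)\,dy=\sum_j\int_0^{Y/j}\Phi(t)\,dt-IY=-\int_0^\infty\Phi(t)\Big\{\frac Yt\Big\}\,dt.
$$
The fractional part is periodic with mean $1/2$. Substituting $t=1/x$, we see that the right side tends to $-\frac12\int_0^\infty\Phi=-\frac12$ as $Y\to\infty$.
\end{proof}

\subsection{The three pieces}

For real $\beta$ put $\Psi_\beta(x):=\Psi(x)e(\beta x)$ and
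$$
S(h,\chi;\beta):=\sum_nd_k(hn)\chi(n)\Psi_\beta\Big(\frac{hn}X\Big),
\qquad
T(g,\ell;\beta):=\sum_nd_k(gn)c_\ell(n)\Psi_\beta\Big(\frac{gn}X\Big).
$$

\begin{lemma}
\label{lem:decomp}
We have $\Delta_k(Q;X)=\mathcal D+\mathcal M+\mathcal E+o(QX)$, where, for a constant $K$ depending only on $\Phi$ and $\Psi$,
\begin{align*}
\mathcal D&:=\sum_g\mu(g)\sum_q\Phi\Big(\frac{gq}Q\Big)\sum_nf(gn)^2,\\
\mathcal M&:=\sum_{g\leq Q^2}\mu(g)\sum_{\ell\leq Q^2}\frac1{\ell\phi(\ell)}\int_{\mathbb R}\widehat W(\xi)\,\Big|T\Big(g,\ell;\frac{\xi R}\ell\Big)\Big|^2d\xi,\\
\mathcal E&:=\sum_{g\leq Q^2}\mu(g)\sum_{h\ell\leq KR}\frac1{\phi(\ell)}\sum_{\substack{\chi\Mod\ell\\\chi\neq\chi_0}}\int_{\mathbb R}\widehat\Phi(\xi)\,\Big|S\Big(gh,\chi;\frac{\xi R}{h\ell}\Big)\Big|^2d\xi.
\end{align*}
\end{lemma}

\begin{proof}
M\"obius inversion in \eqref{VN} gives
\begin{equation}
\label{mobius}
\Delta_k(Q;X)=\sum_g\mu(g)\sum_{m,n}f(gm)f(gn)\sum_q\Phi\Big(\frac{gq}Q\Big)N_q(m,n).
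\end{equation}
Writing $|m-n|=qr$ when $m\neq n$, and recalling that $\Phi(0)=0$, we have
\begin{equation}
\label{switch}
\sum_{q\mid m-n}\Phi\Big(\frac{gq}Q\Big)=\one_{m=n}\sum_q\Phi\Big(\frac{gq}Q\Big)+\sum_{r\mid m-n}\Phi\Big(\frac{g(m-n)}{rQ}\Big).
\end{equation}
Apply \eqref{Nadd} on both sides, with $q=j\ell$ on the left and $r=j\ell$ on the right. This yields the exact identity
\begin{multline}
\label{identity}
\sum_q\Phi\Big(\frac{gq}Q\Big)N_q(m,n)=\one_{m=n}\sum_q\Phi\Big(\frac{gq}Q\Big)+\sum_r\Phi\Big(\frac{g(m-n)}{rQ}\Big)N_r(m,n)\\
+\sum_\ell\frac{c_\ell(m)c_\ell(n)}{\ell\phi(\ell)}\sum_j\frac1j\Big(\Phi\Big(\frac{g(m-n)}{j\ell Q}\Big)-\Phi\Big(\frac{gj\ell}Q\Big)\Big).
\end{multline}
We insert this in \eqref{mobius}. There $gm,gn\ll X$, so only terms with $r\leq KR$ and $g,\ell\leq Q^2$ can be non-zero, and we restrict to these ranges.

The first term on the right of \eqref{identity} gives $\mathcal D$. In the second, expand $N_r$ by \eqref{Nmult} and write $\Phi(y)=\int\widehat\Phi(\xi)e(\xi y)\,d\xi$. The sums over $m$ and $n$ then separate and are complex conjugates, and we obtain $\mathcal E$.

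In the third term, Proposition \ref{prop:W} shows that the sum over $j$ is
$$
W\Big(\frac{g(m-n)}{\ell Q}\Big)+O\Big(\frac{g\ell}Q\Big).
$$
By Fourier inversion again, the part involving $W$ gives $\mathcal M$. By \eqref{ramanujan} we have $\sum_{n\leq x}|c_\ell(n)|\leq x\,d_2(\ell)$, so the remainder contributes
$$
\ll Q^\epsilon\sum_{g,\ell\leq Q^2}\frac g{Q\phi(\ell)}\Big(\frac Xg\Big)^2\ll Q^\epsilon XR.
$$
This is $o(QX)$ by \eqref{negligible}.
\end{proof}

\section{A mean value estimate for twisted divisor sums}
\label{sec:twisted}

Comparing Euler products, we find for $\Re s>1$ that
$$
\sum_n\frac{d_k(hn)\chi(n)}{n^s}=L(s,\chi)^kB_h(s,\chi),\qquad B_h(s,\chi):=\prod_{p^\nu\|h}P_\nu\big(\chi(p)p^{-s}\big),
$$
where
\begin{equation}
\label{P}
P_\nu(x):=(1-x)^k\sum_{j\geq0}d_k(p^{\nu+j})x^j.
\end{equation}
Note that $P_0=1$. Since $d_k(p^{\nu+j})\leq d_k(p^\nu)d_k(p^j)$, we have $P_\nu(x)\ll d_k(p^\nu)$ for $|x|\leq2^{-1/2}$. Thus $B_h(s,\chi)$ is analytic and $O(h^\epsilon)$ for $\Re s\geq1/2$. Mellin inversion and a contour shift give
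\begin{equation}
\label{SE}
S(h,\chi;\beta)=\Res_{s=1}\Big(L(s,\chi)^kB_h(s,\chi)\Big(\frac Xh\Big)^s\widetilde\Psi_\beta(s)\Big)+E(h,\chi;\beta),
\end{equation}
where the residue vanishes unless $\chi$ is principal, and
$$
E(h,\chi;\beta):=\frac1{2\pi i}\int_{(1/2)}L(s,\chi)^kB_h(s,\chi)\Big(\frac Xh\Big)^s\widetilde\Psi_\beta(s)\,ds.
$$
We abbreviate $\bb:=2+|\beta|$.

\begin{proposition}
\label{prop:mean}
For all positive integers $h,\ell$ and all real $\beta$,
$$
\sum_{\chi\Mod\ell}|E(h,\chi;\beta)|^2\ll Xh^{\epsilon-1}\big(\ell\bb\big)^{\kappa+\epsilon}.
$$
\end{proposition}

\begin{proof}
The classical fourth moment bound (see \cite[Theorem 10.1]{Mo}, and \cite[Ch.~VII]{Ti} for $q=1$) states that for $q\geq1$ and $Y\geq2$,
$$
\sum_{\substack{\chi\Mod q\\\chi\ \mathrm{primitive}}}\int_{-Y}^Y|L(\tfrac12+it,\chi)|^4\,dt\ll\phi(q)Y(\log qY)^4.
$$
If $\chi\Mod\ell$ is induced by the primitive character $\chi^*$, then $|L(s,\chi)|\leq d_2(\ell)|L(s,\chi^*)|$ on the critical line. Summing over conductors $q\mid\ell$, and bounding $2k-4$ factors by \eqref{theta}, we get
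\begin{equation}
\label{moment}
\sum_{\chi\Mod\ell}\int_{-Y}^Y|L(\tfrac12+it,\chi)|^{2k}\,dt\ll(\ell Y)^{\kappa+\epsilon}.
\end{equation}

Fix an integer $b>\kappa$. The function $y\mapsto\Psi_\beta(e^y)e^{y/2}$ is $O(1)$ and is supported in a fixed interval, and its $b$-th derivative is $O(\bb^b)$. By Plancherel's theorem,
$$
\int_{\mathbb R}|\widetilde\Psi_\beta(\tfrac12+it)|^2\Big(1+\frac{|t|}{\bb}\Big)^{2b}dt\ll1.
$$
The Cauchy--Schwarz inequality therefore gives
$$
|E(h,\chi;\beta)|^2\ll Xh^{\epsilon-1}\int_{\mathbb R}|L(\tfrac12+it,\chi)|^{2k}\Big(1+\frac{|t|}{\bb}\Big)^{-2b}dt.
$$
Now sum over $\chi$ and apply \eqref{moment} with $Y=2^j\bb$ for $j=0,1,2,\dots$.
\end{proof}

\section{The diagonal terms and the arithmetic constant}
\label{sec:diagonal}

Let $g$ be squarefree. Here and in the next section, $\nu=\nu(p)\in\{0,1\}$ denotes the exponent of $p$ in $g$. The series $\sum_nd_k(gn)^2n^{-s}$ is $\zeta(s)^{k^2}$ times an Euler product which converges absolutely for $\Re s>1/2$. The value of that product at $s=1$ is
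\begin{equation}
\label{Cg}
C_g:=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\geq0}\frac{d_k(p^{\nu+j})^2}{p^j},
\end{equation}
and $0<C_g\leq d_k(g)^2C_1$. M\"obius inversion gives $a_k(q)=\sum_{g\mid q}\mu(g)C_g/g$. Averaging over $q$, we obtain
\begin{equation}
\label{atilde}
\widetilde a_k=\sum_g\frac{\mu(g)C_g}{g^2}=C_1\prod_p\Big(1-\frac{C_p}{p^2C_1}\Big).
\end{equation}
This is positive, because $C_p<pC_1$ by \eqref{Cg}. Partial summation gives $\sum_qa_k(q)\Phi(q/Q)\sim\widetilde a_kQ$. The terms of this sum are non-negative and have $\log q\sim\LL$, so the second asymptotic relation in \eqref{main} follows.

\begin{lemma}
\label{lem:diagonal}
We have $\displaystyle\frac{\mathcal D}{QX\LL^{k^2-1}}\to\widetilde a_k\frac{c^{k^2-1}}{(k^2-1)!}$.
\end{lemma}

\begin{proof}
For fixed squarefree $g$,
$$
\sum_q\Phi\Big(\frac{gq}Q\Big)\sim\frac Qg,\qquad\sum_nf(gn)^2\sim C_g\,\frac Xg\,\frac{(\log X)^{k^2-1}}{(k^2-1)!}.
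$$
The second formula comes from Mellin inversion, on moving the contour past the pole of order $k^2$ to $\Re s=3/4$ and using $\int\Psi^2=1$. Uniformly in $g$, the two sums are $O(Q/g)$ and $O(d_k(g)^2X\LL^{k^2-1}/g)$. The lemma follows from dominated convergence and \eqref{atilde}.
\end{proof}

\section{The off-diagonal main term}
\label{sec:offdiagonal}

From now on $\oint$ denotes integration around the unit circle. For $|w|>2$ let
$$
F_c(w):=\frac1{(2\pi i)^2}\oint\!\oint e^{c(u+v)}\frac{(w+u)^k(w+v)^k}{u^kv^k\,w\,(w+u+v)^{k^2}}\,du\,dv.
$$
Expanding in powers of $u/w$ and $v/w$ shows that $F_c(w)$ is $w^{-(k-1)^2}$ times a polynomial in $1/w$. Hence
\begin{equation}
\label{J}
J_c(t):=\frac1{2\pi i}\int_{(3)}F_c(w)e^{tw}\,\frac{dw}w
\end{equation}
is continuous on $\mathbb R$, vanishes for $t\leq0$, is a polynomial for $t\geq0$, and satisfies $\int_0^\infty e^{-wt}\,dJ_c(t)=F_c(w)$ for $w>2$. This section proves the following.

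\begin{lemma}
\label{lem:offdiagonal}
We have $\displaystyle\frac{\mathcal M}{QX\LL^{k^2-1}}\to-\widetilde a_kJ_c(c-1)$.
\end{lemma}

\subsection{Reduction to a sum of squares}

Let $\one$ be the character modulo $1$. For $|u|\leq1/10$ put
$$
\lambda_u(h):=h^{-u}B_h(1+u,\one),\qquad G_u(g,\ell):=\sum_{h\mid\ell}\mu(\ell/h)\lambda_u(gh).
$$
The function $\lambda_u$ is multiplicative, and $G_u(g,\ell)\ll(g\ell)^{|u|+\epsilon}$. Define
\begin{equation}
\label{A}
A(g,\ell;\beta):=\Res_{u=0}\Big(\zeta(1+u)^kX^u\,\widetilde\Psi_\beta(1+u)\,G_u(g,\ell)\Big).
\end{equation}

Suppose that $g,\ell\leq Q^2$. By \eqref{ramanujan}, \eqref{SE} and Proposition \ref{prop:mean} for the modulus $1$,
\begin{align*}
T(g,\ell;\beta)&=\sum_{h\mid\ell}h\,\mu(\ell/h)S(gh,\one;\beta)\\
&=\frac XgA(g,\ell;\beta)+O\Big(Q^\epsilon\Big(\frac{\ell X}g\Big)^{1/2}\bb^{\kappa/2+\epsilon}\Big).
\end{align*}
Integration by parts shows that for every fixed $b$,
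\begin{equation}
\label{decay}
\widetilde\Psi_\beta(1+u)\ll_b\bb^{-b}\qquad(|u|\leq1/10).
\end{equation}
Computing the residue \eqref{A} on the circle $|u|=1/\LL$, we deduce that $A(g,\ell;\beta)\ll_bQ^\epsilon\bb^{-b}$. Therefore
$$
|T(g,\ell;\beta)|^2=\frac{X^2}{g^2}|A(g,\ell;\beta)|^2+O\Big(Q^\epsilon\ell^{1/2}\Big(\frac Xg\Big)^{3/2}+Q^\epsilon\frac{\ell X}g\bb^{\kappa+\epsilon}\Big).
$$
In $\mathcal M$ we have $\beta=\xi R/\ell$, so that $\bb\ll(1+|\xi|)(1+R)$. As $\widehat W$ decays rapidly, the error terms contribute $O(Q^\epsilon X^{3/2}+Q^\epsilon X(1+R)^\kappa)$, which is $o(QX)$ by \eqref{negligible}. In the main term we change variable from $\xi$ to $\beta$ and use $X^2/R=QX$. The result is
\begin{equation}
\label{Msquares}
\mathcal M=QX\sum_{g\leq Q^2}\frac{\mu(g)}{g^2}\int_{\mathbb R}\sum_{\ell\leq Q^2}\frac{|A(g,\ell;\beta)|^2}{\phi(\ell)}\,\widehat W\Big(\frac{\ell\beta}R\Big)\,d\beta+o(QX).
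\end{equation}

\subsection{An Euler product}

\begin{proposition}
\label{prop:euler}
Let $g$ be squarefree. If $|u|,|v|,|w|\leq1/10$ and $\Re w>|u|+|v|$, then
$$
Z_g(u,v,w):=\sum_\ell\frac{G_u(g,\ell)G_v(g,\ell)}{\phi(\ell)\ell^w}
=\frac{\zeta(1+w)\zeta(1+w+u+v)^{k^2}}{\zeta(1+w+u)^k\zeta(1+w+v)^k}\,H_g(u,v,w).
$$
Here $H_g$ is continuous and $O(g^{1/2})$ on the whole polydisc $|u|,|v|,|w|\leq1/10$, and $H_g(0,0,0)=C_g$.
\end{proposition}

\begin{proof}
The series converges absolutely, and is the product over all primes $p$ of
$$
z_p:=\lambda_u(p^\nu)\lambda_v(p^\nu)+\sum_{j\geq1}\frac{\big(\lambda_u(p^{\nu+j})-\lambda_u(p^{\nu+j-1})\big)\big(\lambda_v(p^{\nu+j})-\lambda_v(p^{\nu+j-1})\big)}{\phi(p^j)p^{jw}}.
$$
On the polydisc we have $\lambda_u(p^j)\ll d_k(p^j)p^{j/10}$. Also $\lambda_u(p)=kp^{-u}+O(p^{-4/5})$, since $P_1(0)=k$. Hence $z_p\ll p^{1/5}$ when $p\mid g$, and otherwise
$$
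z_p=1+\frac{(kp^{-u}-1)(kp^{-v}-1)}{p^{1+w}}+O(p^{-7/5}).
$$
The Euler factor of the quotient of zeta-functions has this same expansion, and its reciprocal is bounded. So the Euler factors of $H_g$ are $O(p^{1/5})$ for $p\mid g$ and $1+O(p^{-7/5})$ for $p\nmid g$. This gives the continuity and the bound.

Now take $u=v=w=0$. Write $x:=1/p$, $y_j:=\lambda_0(p^{\nu+j})=P_{\nu+j}(x)$ and $b_j:=(1-x)^{k-1}d_k(p^{\nu+j})$. By \eqref{P} we have $y_j=(1-x)b_j+xy_{j+1}$. The formula for the variance of a two-valued random variable then gives
$$
(1-x)b_j^2+xy_{j+1}^2-y_j^2=\frac x{1-x}(y_{j+1}-y_j)^2.
$$
Multiply by $x^j$ and sum over $j\geq0$. The terms in $y_j^2$ on the left telescope, and $x^{j+1}/(1-x)=1/\phi(p^{j+1})$. Thus
$$
z_p=(1-x)\sum_{j\geq0}b_j^2x^j=\Big(1-\frac1p\Big)^{2k-1}\sum_{j\geq0}\frac{d_k(p^{\nu+j})^2}{p^j}.
$$
The Euler factor of $H_g(0,0,0)$ is $(1-1/p)^{(k-1)^2}z_p$, in agreement with \eqref{Cg}.
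\end{proof}

\subsection{A Tauberian argument}

We use the continuity theorem for Laplace transforms \cite[\S XIII.1, Theorem 2a]{Fe} in the following form. Suppose that the Laplace transforms of a sequence of non-negative measures on $[0,\infty)$ tend to a finite limit at every real $w>w_0$. Then the limit is the Laplace transform of a unique measure, and the distribution functions converge to the distribution function of that measure wherever the latter is continuous.

\begin{proposition}
\label{prop:tauber}
For squarefree $g$ and real $\beta,t$, let
$$
U_{g,\beta}(t):=\frac1{\LL^{k^2-1}}\sum_{\ell\leq Q^t}\frac{|A(g,\ell;\beta)|^2}{\phi(\ell)}.
$$
If $g,\beta,t$ are fixed, then $U_{g,\beta}(t)\to C_g|\widehat\Psi(\beta)|^2J_c(t)$. Moreover $U_{g,\beta}(2)\ll g^{1/2}\bb^{-2}$, uniformly in $g$ and $\beta$.
\end{proposition}

\begin{proof}
Fix a real $w>2$. We have $\overline{A(g,\ell;\beta)}=A(g,\ell;-\beta)$. Writing both residues as integrals over circles of radius $1/\LL$, we see that for large $Q$ the Laplace transform of $dU_{g,\beta}$ at $w$ is
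\begin{multline}
\label{laplace}
\frac1{\LL^{k^2-1}}\sum_\ell\frac{|A(g,\ell;\beta)|^2}{\phi(\ell)\ell^{w/\LL}}
=\frac{\LL^{-k^2-1}}{(2\pi i)^2}\oint\!\oint\zeta\Big(1+\frac u\LL\Big)^k\zeta\Big(1+\frac v\LL\Big)^kX^{(u+v)/\LL}\\
\times\widetilde\Psi_\beta\Big(1+\frac u\LL\Big)\widetilde\Psi_{-\beta}\Big(1+\frac v\LL\Big)Z_g\Big(\frac u\LL,\frac v\LL,\frac w\LL\Big)\,du\,dv.
\end{multline}
Apply Proposition \ref{prop:euler}. Each zeta factor satisfies $\zeta(1+s/\LL)\sim\LL/s$ uniformly on the contours. Together these factors supply $\LL^{k^2+1}$, so the powers of $\LL$ cancel. Also $X^{(u+v)/\LL}\to e^{c(u+v)}$, and $\widetilde\Psi_\beta(1)\widetilde\Psi_{-\beta}(1)=|\widehat\Psi(\beta)|^2$. For fixed $g$ and $\beta$, therefore, \eqref{laplace} tends to $C_g|\widehat\Psi(\beta)|^2F_c(w)$. The continuity theorem gives the first claim.

Next take $w=3$. By \eqref{decay} and the bound $H_g\ll g^{1/2}$, the right side of \eqref{laplace} is $O(g^{1/2}\bb^{-2})$ uniformly. The left side is at least $e^{-6}U_{g,\beta}(2)$.
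\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:offdiagonal}]
Fix a squarefree $g$, a real $\beta\neq0$ and $\eta\in(0,1)$, and recall that $R=Q^{c-1+o(1)}$. By Proposition \ref{prop:W} the weight $\widehat W(\ell\beta/R)$ is bounded. It tends to $-1$ uniformly for $\ell\leq Q^{c-1-\eta}$, and to $0$ uniformly for $\ell>Q^{c-1+\eta}$. So the sum over $\ell$ in \eqref{Msquares}, divided by $\LL^{k^2-1}$, equals
$$
-U_{g,\beta}(c-1-\eta)+O\big(U_{g,\beta}(c-1+\eta)-U_{g,\beta}(c-1-\eta)\big)+o(1).
$$
Let $Q\to\infty$ and then $\eta\to0$. By Proposition \ref{prop:tauber} and the continuity of $J_c$, this normalized sum tends to $-C_g|\widehat\Psi(\beta)|^2J_c(c-1)$. By the same proposition it is $O(g^{1/2}\bb^{-2})$ uniformly. Dominated convergence in $g$ and $\beta$ now gives
$$
\frac{\mathcal M}{QX\LL^{k^2-1}}\to-J_c(c-1)\sum_g\frac{\mu(g)C_g}{g^2}\int_{\mathbb R}|\widehat\Psi(\beta)|^2\,d\beta.
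$$
The sum is $\widetilde a_k$ by \eqref{atilde}, and the integral is $\int\Psi^2=1$.
\end{proof}

\section{The non-principal characters}
\label{sec:error}

\begin{lemma}
\label{lem:error}
We have $\mathcal E=o(QX)$.
\end{lemma}

\begin{proof}
For non-principal $\chi$ there is no residue in \eqref{SE}, so Proposition \ref{prop:mean} applies to $S$ itself. If $h\ell\leq KR$ and $\beta=\xi R/(h\ell)$, then $\ell\bb\ll(1+|\xi|)R$. Since $\widehat\Phi$ decays rapidly,
$$
\mathcal E\ll Q^\epsilon\sum_{g\leq Q^2}\ \sum_{h\ell\leq KR}\frac{XR^\kappa}{gh\,\phi(\ell)}\ll Q^\epsilon XR^\kappa,
$$
and \eqref{negligible} completes the proof.
\end{proof}

\section{Assembling the asymptotic formula}
\label{sec:final}

Lemmas \ref{lem:decomp}--\ref{lem:error} show that
$$
\frac{\Delta_k(Q;X)}{QX(\log Q)^{k^2-1}}\to\widetilde a_k\Big(\frac{c^{k^2-1}}{(k^2-1)!}-J_c(c-1)\Big)
$$
whenever $Q\to\infty$ and $\log X/\log Q\to c\in(0,1+1/\kappa)$. We saw in Section \ref{sec:diagonal} that $\widetilde a_k>0$, and that the last two expressions in \eqref{main} are asymptotic to each other. Since $1+1/\kappa\leq2$, Theorem \ref{thm:theta}, and with it Theorem \ref{thm:main}, now follows from the lemma of the next section.

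\section{Identifying the limit with $\gamma_k$}
\label{sec:comparison}

\begin{lemma}
\label{lem:gamma}
For $0<c<2$ we have $\displaystyle\gamma_k(c)=\frac{c^{k^2-1}}{(k^2-1)!}-J_c(c-1)$.
\end{lemma}

\begin{proof}
For $y\in\{0,1\}$ and any $c>0$, put
$$
\alpha_y(c):=k\int_{[y,\infty)\times[0,\infty)^{k-1}}\delta_c(x_1+\cdots+x_k)\,\Omega(x)\,d^kx.
$$
These are continuous functions of $c$, of polynomial growth. If non-negative numbers have sum less than $2$, then at most one of them exceeds $1$. By the symmetry of $\Omega$, therefore,
\begin{equation}
\label{inclusion}
\gamma_k(c)=\frac{\alpha_0(c)}k-\alpha_1(c)\qquad(0<c<2).
\end{equation}

The Laguerre polynomials $L_j(x):=\sum_{i=0}^j\binom ji(-x)^i/i!$ are orthonormal for the measure $e^{-x}\,dx$ on $[0,\infty)$. Their leading coefficients are $\pm1/j!$, so Vandermonde's formula gives $\Omega(x)=\big(\det(L_{i-1}(x_j))_{i,j\leq k}\big)^2/k!$. Expanding the determinant and using orthonormality, we get
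$$
k\int_{[0,\infty)^{k-1}}\Omega(x)e^{-x_1-\cdots-x_k}\,dx_2\cdots dx_k=\rho(x_1),\qquad\rho(x):=e^{-x}\sum_{j=0}^{k-1}L_j(x)^2.
$$
As $\Omega$ is homogeneous of degree $k^2-k$, it follows that for $z>0$,
\begin{equation}
\label{alpha}
\int_0^\infty\alpha_y(c)e^{-cz}\,dc=z^{-k^2}\int_{yz}^\infty\rho(x)\,dx.
\end{equation}
For $y=0$ the right side is $kz^{-k^2}$. Thus $\alpha_0(c)/k=c^{k^2-1}/(k^2-1)!$, and by \eqref{inclusion} it remains to show that $\alpha_1(c)=J_c(c-1)$.

Pascal's rule gives $L_{j+1}'=L_j'-L_j$, and so $(e^{-x}L_j^2)'=e^{-x}\big((L_j')^2-(L_{j+1}')^2\big)$. Summing over $0\leq j<k$, we find that $\rho'(x)=-e^{-x}L_k'(x)^2$. Integrating by parts and putting $x=tz$, we obtain
$$
\int_z^\infty\rho(x)\,dx=\int_1^\infty(t-1)e^{-tz}\big(zL_k'(tz)\big)^2\,dt.
$$
By the binomial theorem, $zL_k'(tz)=\frac1{2\pi i}\oint e^{tu}(1-z/u)^k\,du$. We insert this twice and, for $z>2$, carry out the integration over $t$. Then \eqref{alpha} becomes
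$$
\int_0^\infty\alpha_1(c)e^{-cz}\,dc=\frac1{(2\pi i)^2}\oint\!\oint\frac{(z-u)^k(z-v)^k\,e^{u+v-z}}{u^kv^k\,z^{k^2}(z-u-v)^2}\,du\,dv.
$$
By analytic continuation this holds for $\Re z>2$. On the line $\Re z=5$ the integrand is $O(|z|^{-2})$, so we may invert the Laplace transform there and integrate over $z$ first. Substitute $z=w+u+v$ and move the line of integration to $\Re w=3$, which crosses no pole. This gives
$$
\alpha_1(c)=\frac1{(2\pi i)^3}\oint\!\oint\!\int_{(3)}e^{(c-1)w+c(u+v)}\frac{(w+u)^k(w+v)^k}{u^kv^k\,w^2(w+u+v)^{k^2}}\,dw\,du\,dv,
$$
which is $J_c(c-1)$ by \eqref{J}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR}
E.~Basor, F.~Ge and M.~O. Rubinstein, \emph{Some multidimensional integrals in number theory and connections with the Painlev\'e V equation}, J. Math. Phys. \textbf{59} (2018); arXiv:1805.08811.

\bibitem{BrFi}
R.~de la Bret\`eche and D.~Fiorilli, \emph{Major arcs and moments of arithmetical sequences}, Amer. J. Math. \textbf{142} (2020); arXiv:1611.08312.

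\bibitem{CIS}
J.~B. Conrey, H.~Iwaniec and K.~Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem{DFI}
W.~Duke, J.~Friedlander and H.~Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. \textbf{112} (1993), 1--8.

\bibitem{Fe}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FoKu}
P.~J. Forrester and S.~Kumar, \emph{Computation of marginal eigenvalue distributions in the Laguerre and Jacobi $\beta$ ensembles}, arXiv:2402.16069.

\bibitem{Ha}
A.~J. Harper, \emph{Simple Barban--Davenport--Halberstam type asymptotics for general sequences}, arXiv:2412.19644.

\bibitem{Ho}
C.~Hooley, \emph{On the Barban--Davenport--Halberstam theorem. I}, J. Reine Angew. Math. \textbf{274/275} (1975), 206--223.

\bibitem{IwKo}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

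\bibitem{KRRR}
J.~P. Keating, B.~Rodgers, E.~Roditty-Gershon and Z.~Rudnick, \emph{Sums of divisor functions in $\mathbb F_q[t]$ and matrix integrals}, Math. Z. \textbf{288} (2018); arXiv:1504.07804.

\bibitem{Mo}
H.~L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.

\bibitem{Pa}
T.~Parry, \emph{A Montgomery--Hooley theorem for the $k$-fold divisor function}, arXiv:2302.11045.

\bibitem{PeYo}
I.~Petrow and M.~P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. \textbf{172} (2023), 1879--1960.

\bibitem{RoSo}
B.~Rodgers and K.~Soundararajan, \emph{The variance of divisor sums in arithmetic progressions}, Forum Math. \textbf{30} (2018); arXiv:1610.06900.

\bibitem{SuZh}
Q.~Sun and Q.~Zhang, \emph{The variance of isobaric automorphic coefficients in arithmetic progressions}, arXiv:2611.38530.

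\bibitem{Ti}
E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

\bibitem{Va}
R.~C. Vaughan, \emph{On a variance associated with the distribution of general sequences in arithmetic progressions. I, II}, Philos. Trans. Roy. Soc. London Ser. A \textbf{356} (1998).

\end{thebibliography}

\end{document}
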